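\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{clm}{Claim}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{{\sf OPT}}
\newcommand{\df}{{\sf def}}
\newcommand{\out}{{\sf out}}
\newcommand{\MI}[1]{\textsc{$#1$-Matroid Intersection}\xspace}

\begin{document}

\title{Exponential Lower Bounds for Approximate Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
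\maketitle

\begin{abstract}
In \MI{k}, we have independence oracles for $k$ matroids on the same $n$ elements and look for a largest common independent set. For $k\geq 3$, solving this problem exactly takes $2^{n-o(n)}$ queries. For approximation, the known unconditional bound excludes polynomially many queries when $k$ is large. This leaves open whether a good approximation can be found in subexponential time. We answer the question in the negative. The following bounds hold for randomized algorithms with unlimited computation and use no complexity assumption.
\begin{itemize}
\item For every $\delta>0$, there is $\eps>0$ such that a $(1+\eps)$-approximation for four matroids needs $(2-\delta)^n$ queries. Thus the base of exhaustive search is optimal for approximation schemes.
\item There is $\eps>0$ such that a $(1+\eps)$-approximation for three matroids needs $2^{n/8}$ queries.
\item There is $c>0$ such that, for every large fixed $k$, the ratio $ck/\log k$ needs $2^{\Omega(n)}$ queries and the ratio $ck$ needs $2^{n^{1-o(1)}}$ queries. The ratio $(1/4+o(1))k$ is achievable in polynomial time, so the complexity passes from polynomial to almost exponential when the ratio improves by a constant factor.
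\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
Edmonds~\cite{Edmonds70} showed how to find a largest common independent set of two matroids in polynomial time. For three or more matroids, nothing much better than exhaustive search is possible. We ask how much of this search can be saved by settling for an approximate solution of the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\MI{k}\\[2pt]
\begin{tabular}{@{}p{1.3cm}p{0.85\textwidth}@{}}
\emph{Input:} & Independence oracles for matroids $\cM_1,\ldots,\cM_k$ on an $n$-element set $E$.\\
\emph{Task:} & Find a largest set $I\subseteq E$ that is independent in all $k$ matroids.
\end{tabular}
\end{minipage}}
\end{center}

For partition matroids with unit capacities, this is \textsc{$k$-Dimensional Matching}. Two partition matroids and a graphic matroid express \textsc{Directed Hamiltonian Path}.

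The polynomial-time approximability of the problem is now well understood for large $k$. The greedy algorithm has ratio $k$, and the local search of Lee, Sviridenko, and Vondr\'ak~\cite{LSV13} has ratio $k/2+\eps$. Hajiaghayi and Mittal~\cite{HM26} recently achieved the ratio $(1/4+o(1))k$. On the negative side, Hazan, Safra, and Schwartz~\cite{HSS06} proved NP-hardness of a ratio $\Omega(k/\log k)$. Under randomized reductions, this was improved to about $k/12$ by Lee, Svensson, and Thiery~\cite{LST25}, to about $k/8$ by Minzer and Zheng~\cite{MZ26}, and to the tight $(1/4-o(1))k$ by Hajiaghayi and Mittal~\cite{HM26} and by Hu et al.~\cite{Hu26}. These hardness results use partition matroids, which can be learned with polynomially many queries. Hence they give no lower bound on the number of oracle calls.

Unconditional bounds of two kinds are known. The first kind concerns exact solutions. One takes many candidate solutions and builds a matroid in which every candidate, except possibly a secret one, is dependent. Lov\'asz~\cite{Lovasz81} and Jensen and Korte~\cite{JK82} did this for matroid matching, and Fomin et al.~\cite{FGKS24} for stable sets under a matroid constraint. Doron-Arad, Kulik, and Shachnai~\cite{DKS24} proved in this way that \MI{3} needs $2^{n-5\sqrt n\log n}$ queries. In these constructions, the secret candidate raises the optimum by only one, so an approximation algorithm does not have to find it.

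The second kind concerns approximation. Using a hidden matroid, Hajiaghayi and Mittal~\cite[Theorem~1.5]{HM26} proved that, for large $k$, the ratio $k/(4+\eps)$ cannot be achieved with polynomially many queries. Neither kind of statement rules out an approximation scheme with $2^{\sqrt n}$ queries. Exponential bounds on the running time of approximation algorithms are usually derived from hypotheses such as Gap-ETH~\cite{Dinur16}. We prove such bounds with no hypothesis.

\begin{itemize}
\item In Section~\ref{sec:small}, we treat ratios close to one. Theorem~\ref{thm:four} shows that for every $\delta>0$ there is $\eps>0$ such that a $(1+\eps)$-approximation for \MI{4} needs $(2-\delta)^n$ queries. Both the base and the order of the quantifiers are best possible. Theorem~\ref{thm:three} gives the bound $2^{n/8}$ for three matroids. So the problem has no subexponential approximation scheme for any $k\geq3$.

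\item In Section~\ref{sec:log}, we amplify the gap. By Theorem~\ref{thm:log}, there is $c>0$ such that the ratio $ck/\log k$ needs $2^{n/k^{\Oh(1)}}$ queries. For large fixed $k$, the query complexity of every ratio between $1$ and $ck/\log k$ is therefore $2^{\Theta(n)}$.

\item In Section~\ref{sec:linear}, we remove the logarithm at a small cost in the exponent. By Theorem~\ref{thm:linear}, the ratio $ck$ needs $2^{n^{1-o(1)}}$ queries. The algorithm of~\cite{HM26} shows that this ratio is optimal up to the value of $c$. Our $c$ is much smaller than $1/4$, and we do not improve on~\cite{HM26} for ratios between $ck$ and $k/4$.
\end{itemize}

All the proofs follow one plan. Known partition matroids admit exponentially many large solutions and force every large solution to concentrate on a few members of a family of sets with small overlaps. The last matroid, which is of the type introduced by Balcan and Harvey~\cite{BH18}, gives low rank to all these sets except a secret one.

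\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\ldots,m\}$ and identify subsets of $[m]$ with words in $\{0,1\}^m$. Thus $|x\triangle x'|$ is the Hamming distance. Logarithms are binary.

\paragraph{Matroids.} For background, see Oxley~\cite{Oxley11}. A \emph{matroid} on $E$ is a nonempty family of \emph{independent} subsets of $E$ that is closed under taking subsets and has the exchange property: if $I$ and $I'$ are independent and $|I|<|I'|$, then $I\cup\{p\}$ is independent for some $p\in I'\setminus I$. In a \emph{partition matroid}, $E$ is divided into blocks with capacities, and a set is independent if it exceeds no capacity. Capacities equal one unless they are specified.

Let $\cN$ be a matroid on $P$ and let $\varphi\colon E\to P$. The sets $I\subseteq E$ on which $\varphi$ is injective and for which $\varphi(I)$ is independent form a matroid on $E$. We call it the \emph{pullback} of $\cN$.

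\paragraph{Algorithms.} A query asks whether a given set is independent in one of the matroids. An \emph{$\alpha$-approximation} is a randomized algorithm that, on every instance, returns with probability at least $2/3$ a common independent set of size at least $\OPT/\alpha$. We count its queries in the worst case over instances with $n$ elements. A lower bound for $(n,k)$ carries over to larger $n$ and $k$, because we can add loops and add matroids in which every set is independent.

\paragraph{Tail bounds.} Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $\EE X\leq\mu$. We use the Chernoff bounds
\begin{equation}\label{eq:tail}
\Pr[X\geq u]\leq (e\mu/u)^u\quad\text{for }u>0,\qquad\text{and hence}\qquad \Pr[X\geq 6\mu]\leq 2^{-6\mu}.
\end{equation}
If instead $\EE X\geq\mu$, then $\Pr[X\leq\mu/2]\leq e^{-\mu/8}$.

\section{Hiding a large solution}\label{sec:hide}
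The next lemma is the only place where we reason about queries. The matroids in its proof are due to Balcan and Harvey~\cite{BH18}. We include the short verification of the axioms.

\begin{lemma}\label{lem:hide}
Let $\cM_1,\ldots,\cM_{k-1}$ be matroids on $E$, let $\varphi\colon E\to P$, let $(H_c)_{c\in\cC}$ be subsets of $P$, and let $\cW\subseteq\cC$. Let $r\geq b\geq1$ be integers and let $r^+,r^->0$. Call $I\subseteq E$ \emph{admissible} if it is independent in $\cM_1,\ldots,\cM_{k-1}$, the map $\varphi$ is injective on $I$, and $|I|\leq r$. Assume that
\begin{itemize}
\item[(H1)] $|H_c\cap H_{c'}|\leq\max\{2b-r,\ b^2/(6r)\}$ for all distinct $c,c'\in\cC$;
\item[(H2)] for every $w\in\cW$, there is an admissible $I$ with $\varphi(I)\subseteq H_w$ and $|I|\geq r^+$;
\item[(H3)] if $I$ is admissible and $|\varphi(I)\cap H_c|\leq b$ for all $c\in\cC$, then $|I|\leq r^-$.
\end{itemize}
Then for $\alpha<r^+/r^-$, every $\alpha$-approximation for \MI{k} on $E$ makes at least $\frac{2b}{9r}|\cW|-1$ queries. This holds even if the algorithm has to succeed only when $\OPT\geq r^+$.
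\end{lemma}

\begin{proof}
Let $a$ be the maximum in (H1). For $J\subseteq\cC$, put
\[
H(J)=\bigcup_{c\in J}H_c\qquad\text{and}\qquad g(J)=|H(J)|-\sum_{c\in J}(|H_c|-b).
\]
By the Bonferroni inequality, $g(J)\geq jb-\binom j2a$ when $|J|=j$. Set $\tau=1$ if $a=2b-r$, and $\tau=\lceil 2r/b\rceil$ otherwise. Then $\tau\leq 3r/b$, and
\begin{equation}\label{eq:g}
g(J)\geq a|J|\ \text{ if }|J|\leq\tau,\qquad\qquad g(J)\geq r\ \text{ if }\tau<|J|\leq2\tau.
\end{equation}
Indeed, in the first case $b\geq a$ and $2b-a=r$. In the second case $\tau a\leq b/2$, so $g(J)\geq |J|b/2$ whenever $|J|\leq 2\tau$.

For $\cD\subseteq\cC$, let $\cN(\cD)$ consist of the sets $I\subseteq P$ such that $|I|\leq r$ and $|I\cap H(J)|\leq g(J)$ for all $J\subseteq\cD$ with $|J|\leq\tau$.

\begin{clm}\label{cl:matroid}
$\cN(\cD)$ is a matroid.
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:matroid}]
The family is closed under taking subsets, and it contains $\emptyset$ by~\eqref{eq:g}. Let $I,I'\in\cN(\cD)$ with $|I|<|I'|$. The function
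\[
s(J)=g(J)-|I\cap H(J)|=|H(J)\setminus I|-\sum_{c\in J}(|H_c|-b)
\]
is submodular on the subsets of $\cD$. It is nonnegative for $|J|\leq\tau$. It is positive for $\tau<|J|\leq2\tau$, by~\eqref{eq:g} and since $|I|<r$.

Call $J$ \emph{tight} if $|J|\leq\tau$ and $s(J)=0$. The empty set is tight. If $J$ and $J'$ are tight, then $s(J\cup J')\leq-s(J\cap J')\leq0$, so $J\cup J'$ is tight. Hence some tight set $J^*$ contains all the others. Since $|I'\cap H(J^*)|\leq g(J^*)=|I\cap H(J^*)|$, there is $p\in I'\setminus(I\cup H(J^*))$. No $J$ with $p\in H(J)$ is tight, and therefore $I\cup\{p\}\in\cN(\cD)$.
\end{proof}

In the \emph{null instance}, $\cM_k$ is the pullback of $\cN(\cC)$. As $g(\{c\})=b$, its optimum is at most $r^-$ by (H3). For $w\in\cW$, in the \emph{$w$-instance}, $\cM_k$ is the pullback of $\cN(\cC\setminus\{w\})$. If $w\notin J$ and $|J|\leq\tau$, then $|H_w\cap H(J)|\leq a|J|\leq g(J)$. So the optimum of the $w$-instance is at least $r^+$ by (H2).

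Any fixed query is answered differently in the null instance and in the $w$-instance for at most $\tau$ values of $w$. To see this, note that the answers can differ only if the image of the queried set violates the constraint of some $J$, and then it is dependent for every $w\notin J$ as well.

Consider an $\alpha$-approximation that makes at most $T$ queries, and let it additionally query its output in $\cM_k$. Fix its random bits and run it on the null instance. For all but $\tau(T+1)$ values of $w$, the run on the $w$-instance is identical. For these $w$, the output is either infeasible or has size at most $r^-<r^+/\alpha$, so the run fails. Averaging over the random bits gives $\tau(T+1)\geq\frac23|\cW|$, and the lemma follows.
\end{proof}

\section{Approximation schemes for three and four matroids}\label{sec:small}
We need constraints that have almost $2^m$ solutions and whose approximate solutions form small clusters that lie far apart. We obtain them by the unique-neighbor argument for expander codes~\cite{SS96}. Such clustering of approximate codewords is also used in~\cite{ABN23}. A cluster may contain no exact solution. This does no harm, because Lemma~\ref{lem:hide} allows $\cC$ to be larger than $\cW$, and so we do not need locally testable codes.

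\begin{lemma}\label{lem:cluster}
For every integer $\Delta\geq2$, there is $\xi\in(0,1)$ with the following property. For every multiple $m$ of $\Delta$, there are three partitions of $[m]$ into blocks of size $\Delta$, and an integer $\omega_Z$ for each of their $3m/\Delta$ blocks $Z$, such that the following holds. Let $\df(x)$ be the number of blocks $Z$ with $|x\cap Z|\neq\omega_Z$, and let $\cW=\{x\subseteq[m]\colon\df(x)=0\}$. Then
\begin{itemize}
\item[(i)] $|\cW|\geq2^m(\Delta+1)^{-3m/\Delta}$;
\item[(ii)] for every $\eps>0$, there is a family $\cC$ with $\cW\subseteq\cC\subseteq\{x\colon\df(x)\leq\eps m\}$ such that distinct members of $\cC$ are at distance more than $\xi m$, and every $x$ with $\df(x)\leq\eps m$ is at distance at most $4\eps m$ from a member of $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\xi$ by $8e(2\Delta)^{5/4}\xi^{1/4}=1/3$, and choose the partitions independently and uniformly. For a set $X$ of size $j\leq\xi m$, reveal the blocks of its elements one at a time in each partition. In each of the $3j$ steps, a block is repeated with conditional probability at most $j\Delta/(m-j)\leq2j\Delta/m$. So the probability that some set of size $j$ has at least $5j/4$ repetitions is at most
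\[
(em/j)^j\,2^{3j}\,(2j\Delta/m)^{5j/4}\leq3^{-j}.
\]
Since $\sum_{j\geq1}3^{-j}<1$, we can fix partitions in which every $X$ with $|X|\leq\xi m$ meets at least $7|X|/4$ blocks. At least $2\cdot\frac74|X|-3|X|=|X|/2$ of these blocks meet $X$ exactly once.

Let $(\omega_Z)_Z$ be the most frequent value of $(|x\cap Z|)_Z$ over all $x\subseteq[m]$. This gives (i). A block that meets $x\triangle x'$ exactly once is counted in $\df(x)$ or in $\df(x')$. Therefore,
\begin{equation}\label{eq:gap}
|x\triangle x'|\leq\xi m\quad\text{implies}\quad|x\triangle x'|\leq2\big(\df(x)+\df(x')\big).
\end{equation}
In particular, distinct members of $\cW$ are at distance more than $\xi m$. Extend $\cW$ to a maximal family $\cC\subseteq\{x\colon\df(x)\leq\eps m\}$ with this property. Then (ii) follows from maximality and~\eqref{eq:gap}.
\end{proof}

\begin{theorem}\label{thm:four}
For every $\delta\in(0,1)$, there is $\eps\in(0,1)$ such that every $(1+\eps)$-approximation for \MI{4} makes at least $(2-\delta)^n$ queries for all sufficiently large $n$. This holds even if three of the matroids are known partition matroids and the algorithm has to succeed only when $\OPT\geq\eps n$.
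\end{theorem}

\begin{proof}
Choose $\Delta$ with $2(\Delta+1)^{-3/\Delta}>2-\delta$, and let $m$ be the largest multiple of $\Delta$ not exceeding $n$. Apply Lemma~\ref{lem:cluster}, and take the family $\cC$ for $\eps_0=\xi/(4\Delta+40)$. Let $\cM_1,\cM_2,\cM_3$ be the partition matroids of the three partitions with capacities $\omega_Z$. The members of $\cW$ are their common bases. Let $r$ be the size of these bases. Two of them are at distance more than $\xi m$, so $r>\xi m/2\geq20\eps_0m$.

We apply Lemma~\ref{lem:hide} with $E=P=[m]$, the identity map $\varphi$, the sets $H_c=c$, and
\[
b=r-\lceil5\eps_0m\rceil,\qquad r^+=r,\qquad r^-=r-\eps_0m/3.
\]
Every $c\in\cC$ has at most $r+\Delta\eps_0m$ elements. So for distinct $c,c'\in\cC$ and large $m$,
\[
|c\cap c'|=\tfrac12\big(|c|+|c'|-|c\triangle c'|\big)\leq r+\Delta\eps_0m-\xi m/2\leq r-20\eps_0m\leq2b-r.
\]
This is (H1). Condition (H2) holds with $I=w$. For (H3), let $I$ be admissible with $|I|>r^-$. In each partition, at most $r-|I|$ blocks are below capacity, so $\df(I)\leq\eps_0m$. Hence some $c\in\cC$ satisfies $|I\cap c|\geq|I|-4\eps_0m>b$.

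Put $\eps=\eps_0/3$. For large $n$, we have $r^+/r^->1+\eps$, $r^+\geq\eps n$, and $b\geq r/2$. The number of queries is thus at least $|\cW|/9-1\geq(2-\delta)^n$.
\end{proof}

The constant $\eps$ has to depend on $\delta$. If $\OPT\leq n/4$, it suffices to try all sets of size at most $n/4$. Otherwise, a random set of size $j=\lceil\OPT/(1+\eps)\rceil$ lies in a fixed optimal solution with probability at least $\binom{\OPT}{j}2^{-n}$. Trying all values of $j$ therefore gives a base smaller than $2$ for every fixed $\eps$.

A standard gadget reduces the number of matroids to three.

\begin{theorem}\label{thm:three}
There is $\eps>0$ such that every $(1+\eps)$-approximation for \MI{3} makes at least $2^{n/8}$ queries for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $\eps_1$ be given by Theorem~\ref{thm:four} for $\delta=0.1$, and put $\eps=\eps_1^2/8$. Consider matroids $\cM_1,\ldots,\cM_4$ on a set $E$ of size $m=\lfloor n/7\rfloor$ with optimum $\OPT\geq\eps_1m$. For each $p\in E$, take a separate path with seven edges, and name its first, third, fifth, and seventh edges $p^1,\ldots,p^4$. The new ground set consists of the edges of these paths. Two partition matroids express that a set of edges is a matching. In the third matroid, a set $S$ is independent if $\{p\colon p^i\in S\}$ is independent in $\cM_i$ for every $i\in[4]$. This is a direct sum of matroids, and a query to it costs four original queries.

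Taking the four odd edges on the paths of an optimal solution, and the three even edges on all other paths, gives a feasible set of size $3m+\OPT$. Conversely, a feasible set $S$ has four edges on the path of $p$ only if they are $p^1,\ldots,p^4$. The elements $p$ for which this happens form a common independent set $I$ with $|I|\geq|S|-3m$. If $S$ is a $(1+\eps)$-approximate solution, then $|I|\geq\OPT-4\eps m\geq\OPT/(1+\eps_1)$. By Theorem~\ref{thm:four}, finding $S$ takes at least $1.9^m/4$ queries, which exceeds $2^{n/8}$ for large $n$.
\end{proof}

\section{An exponential bound for the ratio $k/\log k$}\label{sec:log}
To enlarge the gap, we check many constraints at once. In the rest of the paper, we use Lemma~\ref{lem:cluster} with $\Delta=31$, so that $|\cW|\geq2^{m/2}$. Fix $\lambda\in(0,\xi/4]$ whose binary entropy is at most $\xi/16$. Put $\eps_0=\lambda/30$ and $\gamma=\eps_0/6$, and let $\cC$ be the family for $\eps_0$. The numbers $\xi$, $\lambda$, $\eps_0$, and $\gamma$ are absolute constants.

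For a positive integer $L$, we introduce $L$ Boolean variables for every position in $[m]$ and call them its \emph{copies}. A \emph{round} consists of the following two steps, in which all choices are uniform and independent.
\begin{itemize}
\item Choose a block $Z$, read one copy of each of its positions, and check that exactly $\omega_Z$ of the values are ones.
\item Choose a position $p$, read two of its copies (possibly the same), check that the values are equal, and report the first value.
\end{itemize}
A \emph{probe} is a sequence of $t$ rounds with all choices fixed, and a \emph{random probe} consists of $t$ independent rounds. A probe makes $q=33t$ readings. It \emph{accepts} an assignment if all its checks succeed, and then its \emph{output} is the string of the $t$ reported values. Let $p_1,\ldots,p_t$ be the positions chosen in the second steps. A string $y\in\{0,1\}^t$ \emph{fits} $c\in\cC$ for this probe if it differs from $(c_{p_1},\ldots,c_{p_t})$ in at most $\lambda t$ places. If all copies are set according to a word $w\in\cW$, then every probe accepts and its output fits $w$.

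\begin{lemma}\label{lem:probe}
The following holds for all $L$ and $t$.
\begin{itemize}
\item[(i)] For every assignment $z\in\{0,1\}^{mL}$, there is $c(z)\in\cC$ such that a random probe accepts $z$ with an output that does not fit $c(z)$ with probability at most $2^{-\gamma t}$.
\item[(ii)] Draw $r\geq4^tm$ random probes independently. With probability at least $1-2^{-m}$, for all distinct $c,c'\in\cC$, there are at most $6\cdot2^{-\gamma t}r$ pairs $(i,y)$ such that $y$ fits both $c$ and $c'$ for the $i$th probe.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\in\{0,1\}^m$ give each position the majority value of its copies, and let $\mu$ be the fraction of variables that disagree with $x$. The second check of a round fails with probability at least $\mu$. The first fails with probability at least $\Delta\,\df(x)/(3m)-\Delta\mu$. So if $\mu\geq\eps_0/6$ or $\df(x)>\eps_0m$, then a round fails with probability at least $\gamma$, and any choice of $c(z)$ works.

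Otherwise, let $c(z)\in\cC$ be at distance at most $4\eps_0m$ from $x$. The reported values disagree with $c(z)$ independently, each with probability at most $5\eps_0=\lambda/6$. By~\eqref{eq:tail}, more than $\lambda t$ of them disagree with probability at most $2^{-\lambda t}\leq 2^{-\gamma t}$.

(ii) If a string fits both $c$ and $c'$, then these words differ at no more than $2\lambda t\leq\xi t/2$ of $p_1,\ldots,p_t$. This has probability at most $e^{-\xi t/8}$. At most $2^{\xi t/16}$ strings fit $c$. So for a random probe, the number of strings fitting both words has expectation at most $2^{-\xi t/16}\leq2^{-\gamma t}$, and it never exceeds $2^t$. We divide these numbers by $2^t$ and apply~\eqref{eq:tail}. The bound fails for a given pair $c,c'$ with probability at most $2^{-6m}$, and there are at most $4^m$ pairs.
\end{proof}

We now pass to the conflict graph of accepting local views~\cite{FGLSS96} and keep its degree small by sampling, as in Trevisan~\cite{Trevisan01}.

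\begin{theorem}\label{thm:log}
There are constants $c_0,C>0$ such that, for every sufficiently large $k$, every $(c_0k/\log k)$-approximation for \MI{k} makes at least $2^{n/k^C}$ queries for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $d$ be a large integer, and set
\[
t=\Big\lceil\frac{2\log d}{\gamma}\Big\rceil,\qquad L=4^t,\qquad N=mL,\qquad r=\frac{dN}{t},\qquad D=\frac{4dq^2}{t},
\]
where $m$ is a large multiple of $31t$. Then $2^{-\gamma t}\leq d^{-2}$ and $r\geq4^tm$. Draw $r$ random probes. Let $G$ be the multigraph on $[r]$ that has an edge between distinct $i$ and $i'$ for each variable read by both probes. For $c\in\cC$, let $H_c$ be the set of pairs $(i,y)\in[r]\times\{0,1\}^t$ such that $y$ fits $c$ for probe $i$.

\begin{clm}\label{cl:sample-one}
With positive probability, all of the following hold.
\begin{itemize}
\item[(a)] For every $z$, at most $u=6N/(\gamma t)$ probes accept $z$ with an output that does not fit $c(z)$.
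\item[(b)] $|H_c\cap H_{c'}|\leq6r/d^2$ for all distinct $c,c'\in\cC$.
\item[(c)] At least $r/2$ vertices of $G$ have degree at most $D$.
\end{itemize}
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:sample-one}]
For fixed $z$, the number in (a) has expectation at most $N/(dt)$. By~\eqref{eq:tail}, it exceeds $u$ with probability at most $d^{-u}$. As $\log d\geq\gamma t/3$, this is at most $2^{-2N}$. So (a) fails with probability at most $2^{-N}$. By Lemma~\ref{lem:probe}, (b) fails with probability at most $2^{-m}$.

A random probe reads a given variable with probability at most $q/N$. Hence every vertex has expected degree at most $rq^2/N=D/4$. Two applications of Markov's inequality show that (c) fails with probability at most $1/2$.
\end{proof}

Fix such probes and delete from $G$ the vertices of degree greater than $D$. The ground set $E$ consists of the pairs $(i,\rho)$, where $i$ is a remaining probe and $\rho$ is an assignment to its variables that it accepts. We construct the following partition matroids.
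\begin{itemize}
\item One matroid has a block for each probe $i$, containing all the pairs $(i,\rho)$.
\item Color the edges of $G$ properly with $2D$ colors, and take one matroid for each color. An edge $ii'$ of this color that comes from the variable $v$ contributes the two blocks
\[
\{(i,\rho)\colon\rho(v)=\beta\}\cup\{(i',\rho')\colon\rho'(v)=1-\beta\},\qquad\beta\in\{0,1\}.
\]
All other elements form singleton blocks.
\end{itemize}
A set is independent in these $2D+1$ matroids exactly when its elements belong to distinct probes and are restrictions of one assignment $z$.

We apply Lemma~\ref{lem:hide} with $\varphi(i,\rho)=(i,y)$, where $y$ is the output of probe $i$ on $\rho$, and with $b=\lceil6r/d\rceil$, $r^+=r/2$, and $r^-=u+b$. Condition (H1) follows from (b). For (H2), set all copies according to $w$ and take the restrictions to the remaining probes. For (H3), let $I$ consist of restrictions of $z$. By (a), all but $u$ of its elements are mapped into $H_{c(z)}$, so $|I|\leq u+b$.

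Since $u=6r/(\gamma d)$, we have $r^+/r^-=\Omega(d)$. The total number of matroids is $2D+2=\Oh(d\log d)$, so for a given $k$ we can take $d=\Omega(k/\log k)$. Finally, $|E|\leq2^qr\leq d^{\Oh(1)}m$, and the lemma gives at least $2^{m/2}/d-1$ queries. Taking $m$ as large as $n$ allows proves the theorem.
\end{proof}

\section{An almost exponential bound for a linear ratio}\label{sec:linear}
The logarithm in Theorem~\ref{thm:log} arises because a probe reads $\Theta(\log d)$ variables. In this section, we replace a probe by an equation in three variables over a field of size $d^{\Oh(1)}$. Ordinary soundness of a proof system does not suffice for this, because we have to know which members of $\cC$ a solution agrees with. We use the bipartite locally decode/reject codes of Moshkovitz and Raz. The following is the constant-error case of their construction, with the alphabets of the two sides padded to a common one.

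\begin{proposition}[\cite{MR10}]\label{prop:MR}
There is an integer $\kappa$ such that for every integer $q\geq1$ and every $\delta\in(0,1/2)$, there is a finite alphabet $\Sigma$ with the following property. For sufficiently large $m$ and every list of $R\geq m$ tuples from $[m]^q$, there is a bipartite multigraph with sides $U,V$ and edge set $F$, where $R\leq|F|\leq R^{1+o(1)}$. Every edge $f$ carries an entry $Q_f$ of the list and maps $\pi_f\colon\Sigma\to\Sigma$ and $\rho_f\colon\Sigma\to\{0,1\}^q$. All entries are carried by equally many edges. Labelings $A\colon U\to\Sigma$ and $B\colon V\to\Sigma$ \emph{satisfy} an edge $f=uv$, with $u\in U$ and $v\in V$, if $\pi_f(A(u))=B(v)$. The edge \emph{agrees} with $x\in\{0,1\}^m$ if $\rho_f(A(u))=x|_{Q_f}$. The following holds.
\begin{itemize}
\item[(i)] For every $x$, there are labelings under which all edges are satisfied and agree with $x$.
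\item[(ii)] For every $B$, there is a set of at most $(q/\delta)^\kappa$ words such that, for every $A$, at most $\delta|F|$ edges are satisfied and agree with none of these words.
\end{itemize}
\end{proposition}

We combine this with a variant of H\aa stad's linearity test~\cite{Hastad01}, in which the test guesses the output of a probe. The guess is rarely right. We compensate by drawing more tests and by letting the elements of the instance choose their places in the consistency gadget.

\begin{theorem}\label{thm:linear}
There is a constant $c_1>0$ such that, for every sufficiently large fixed $k$, every $c_1k$-approximation for \MI{k} makes at least $2^{n^{1-o(1)}}$ queries.
\end{theorem}

\begin{proof}
Let $d$ be a large power of two, and put
\[
\theta=d^{-3},\qquad\delta=\theta^7,\qquad\ell=\theta^{-3}\delta^{-2\kappa}.
\]
Let $t$ be the least integer for which $\eta=6\cdot2^{-\gamma t}$ is at most $\theta^4\ell^{-2}$, and let $s$ be the least integer with $d^s\geq2^t/\theta$. Then $t=\Oh(\log d)$, so $q=33t\leq1/\delta$, and $s$ is bounded by an absolute constant. Let $\FF$ be the field with $d^s$ elements. We keep $d$ fixed and let $m$ grow.

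Draw $4^tm$ random probes with $L=1$. By Lemma~\ref{lem:probe}, the bound~\eqref{eq:tail}, and a union bound over $x\in\{0,1\}^m$, we can fix them so that
\begin{itemize}
\item[(P1)] for every $x$, at most an $\eta$ fraction of the probes accept $x$ with an output that does not fit $c(x)$;
\item[(P2)] for distinct $c,c'\in\cC$, the number of strings fitting both is at most $\eta$ on average over the probes.
\end{itemize}
Apply Proposition~\ref{prop:MR} to the tuples of positions read by these probes. Each edge $f$ now has a probe, and fitting at $f$ refers to this probe. For $\sigma\in\Sigma$, let $\out_f(\sigma)$ be the output of the probe when it reads the values $\rho_f(\sigma)$. If the probe rejects these values, put $\out_f(\sigma)=\bot$.

\medskip
\noindent\emph{The tests.} Take three disjoint sets $X_1,X_2,X_3$ of $\FF$-valued variables, each indexed by $F\times\FF^\Sigma$. Their common size $N$ satisfies $4^tm\leq N\leq m^{1+o(1)}$. We identify elements of $\FF$ with constant functions in $\FF^\Sigma$.

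Let $z$ be an assignment to the variables. For $j\in[3]$, a vertex $v$ of either side, and $h\in\FF^\Sigma$, we define a random value $T_{j,v}(h)$. Choose uniformly an edge $f'$ at $v$ and scalars $a_1\in\FF\setminus\{0\}$ and $a_0\in\FF$. Read the value $\zeta$ of the variable $(f',a_1h+a_0)$ of $X_j$, and return $(\zeta-a_0)/a_1$. A change of the scalars shows that, for $\mu\neq0$ and $\mu'\in\FF$,
\begin{equation}\label{eq:fold}
T_{j,v}(\mu h+\mu')\ \text{ has the same distribution as }\ \mu T_{j,v}(h)+\mu'.
\end{equation}

A \emph{random test} is generated as follows.
\begin{itemize}
\item Choose an edge $f=uv$, a string $y\in\{0,1\}^t$, and $g,h\in\FF^\Sigma$ uniformly and independently.
\item Choose $\nu\in\FF^\Sigma$ with independent coordinates. If $\out_f(\sigma)=y$, then $\nu(\sigma)$ is set to zero with probability $1/2$ and is uniform otherwise. All other coordinates are uniform.
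\item Check that $T_{1,v}(g)+T_{2,u}(h)+T_{3,u}(g\circ\pi_f+h+\nu)=0$, using independent choices for the three values.
\end{itemize}
Once all choices are fixed, a test is an equation in one variable from each $X_j$. We say that the test \emph{fits} $c$ if $y$ fits $c$ at $f$.

\begin{clm}\label{cl:sound}
For every assignment $z$, there is $\cL(z)\subseteq\cC$ with $|\cL(z)|\leq\ell$ such that a random test is satisfied by $z$ and fits no member of $\cL(z)$ with probability at most $2^{-t}d^{-2}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:sound}]
Fix a nontrivial additive character $\chi\colon\FF\to\{\pm1\}$, and expand
\[
\EE\,\chi(T_{j,v}(h))=\sum_{\alpha\in\FF^\Sigma}\widehat T_{j,v}(\alpha)\,\chi(\langle\alpha,h\rangle).
\]
By Parseval's identity, $\sum_\alpha\widehat T_{j,v}(\alpha)^2\leq1$. By~\eqref{eq:fold} with $\mu=1$, a coefficient vanishes unless the coordinates of $\alpha$ sum to $1$. We consider only such $\alpha$ from now on. Write $|\alpha|$ for the size of the support of $\alpha$. Let $\pi_f\alpha$ be the vector whose coordinate $\sigma'$ is the sum of $\alpha$ over $\pi_f^{-1}(\sigma')$. Both $\alpha$ and $\pi_f\alpha$ are nonzero.

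For $v\in V$, let $\Lambda_v$ be the union of the supports of all $\beta$ with $|\beta|\leq1/\theta$ and $|\widehat T_{1,v}(\beta)|>\theta$. Then $|\Lambda_v|\leq\theta^{-3}$. Choose $\theta^{-3}$ labelings of $V$ such that, for every $v$, each label in $\Lambda_v$ is given to $v$ by one of them. Proposition~\ref{prop:MR}(ii) yields at most $\ell$ words $x$ for these labelings in total. Let $\cL(z)$ consist of the corresponding $c(x)$.

Call a string $y$ \emph{stray} at $f$ if it fits no member of $\cL(z)$. Call a label $\sigma$ \emph{bad} for $f=uv$ if $\pi_f(\sigma)\in\Lambda_v$ and $\out_f(\sigma)$ is a stray string. For every labeling $A$ of $U$,
\begin{equation}\label{eq:bad}
\Pr_{f=uv}[A(u)\text{ is bad for }f]\leq\theta^{-3}\delta+\ell\eta\leq2\theta^4.
\end{equation}
Indeed, such an edge is satisfied by $A$ and one of the chosen labelings. Either it agrees with none of the words of that labeling, or it agrees with one of the at most $\ell$ words $x$ and its probe is counted in (P1) for this $x$.

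The indicator of $\zeta=0$ equals $|\FF|^{-1}\sum_{\mu\in\FF}\chi(\mu\zeta)$. We apply this to the sum checked by the test. All $\mu\neq0$ contribute equally, by~\eqref{eq:fold} and because $(\mu g,\mu h,\mu\nu)$ is distributed as $(g,h,\nu)$. Averaging over $g$, $h$, and $\nu$, we find that for given $f=uv$ and $y$, the test is satisfied with probability
\[
\frac1{|\FF|}+\Big(1-\frac1{|\FF|}\Big)\sum_{\alpha}2^{-|\alpha|}\,\widehat T_{1,v}(\pi_f\alpha)\,\widehat T_{2,u}(\alpha)\,\widehat T_{3,u}(\alpha),
\]
where $\alpha$ ranges over the vectors supported in $\out_f^{-1}(y)$.

Sum this expression over the strings $y$ that are stray at $f$. The first terms add up to at most $2^t/|\FF|\leq\theta$. Each $\alpha$ occurs for at most one $y$. So by the Cauchy--Schwarz inequality, the terms with $2^{-|\alpha|}\leq\theta$ or $|\widehat T_{1,v}(\pi_f\alpha)|\leq\theta$ add up to at most $\theta$. Let $S_f$ be the set of the remaining vectors $\alpha$. Their terms add up to at most $\sqrt{p_f}$, where $p_f=\sum_{\alpha\in S_f}\widehat T_{2,u}(\alpha)^2$.

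Every $\alpha\in S_f$ has $|\alpha|\leq1/\theta$, and the nonempty support of $\pi_f\alpha$ lies in $\Lambda_v$. Hence the support of $\alpha$ contains a label that is bad for $f$. Define a random labeling $A$ by choosing $\alpha$ with probability $\widehat T_{2,u}(\alpha)^2$ and then $A(u)$ uniformly in its support. With the remaining probability, $A(u)$ is arbitrary. Then $A(u)$ is bad for $f$ with probability at least $\theta p_f$, and~\eqref{eq:bad} gives $\EE_f\,p_f\leq2\theta^3\leq\theta^2$. Thus $\EE_f\sqrt{p_f}\leq\theta$. Since $y$ is uniform, the probability in the claim is at most $2^{-t}\cdot3\theta\leq2^{-t}d^{-2}$.
\end{proof}

Now draw $K=2^tdN/16$ random tests independently. For $c\in\cC$, let $H_c\subseteq[K]$ be the set of tests that fit $c$.

\begin{clm}\label{cl:sample-two}
For large $m$, with positive probability, all of the following hold.
\begin{itemize}
\item[(a)] Every assignment $z$ satisfies at most $4sN$ tests outside $\bigcup_{c\in\cL(z)}H_c$.
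\item[(b)] $|H_c\cap H_{c'}|\leq6dN\eta$ for all distinct $c,c'\in\cC$.
\item[(c)] There is $\cW'\subseteq\cW$ with $|\cW'|\geq|\cW|/256$ such that for every $w\in\cW'$, some assignment satisfies a set of at least $dN/128$ tests from $H_w$ in which every variable is read at most $d$ times.
\end{itemize}
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:sample-two}]
For fixed $z$, the number in (a) has expectation at most $N/d$ by Claim~\ref{cl:sound}. By~\eqref{eq:tail}, it exceeds $4sN$ with probability at most $d^{-4sN}$, while there are $d^{3sN}$ assignments. By (P2), the intersection in (b) has expected size at most $dN\eta$. Since $dN\eta\geq m$, the bound in (b) fails for a given pair with probability at most $2^{-6m}$. So (a) and (b) hold with probability $1-o(1)$.

For (c), fix $w\in\cW$ and take the labelings $A,B$ of Proposition~\ref{prop:MR}(i) for $w$. For every edge $f=uv$, give the variable $(f,h)$ the value $h(B(v))$ in $X_1$ and the value $h(A(u))$ in $X_2$ and $X_3$. Under this assignment, the sum checked by a test equals $\nu(A(u))$, because $\FF$ has characteristic two.

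Call a test \emph{honest} if $y=\out_f(A(u))$ and $\nu(A(u))=0$. Honest tests are satisfied and belong to $H_w$. Given $f$, a test is honest with a probability that does not depend on $f$ and lies between $2^{-t-1}$ and $2^{-t}$. Honesty is independent of $g$ and $h$. It follows that an honest test reads a uniformly distributed variable in each $X_j$.

Condition on one test being honest. Each of its three variables is read by at most $2^{-t}K/N=d/16$ other honest tests in expectation. So with probability at least $13/16$, each of them is read by at most $d$ honest tests in total. Let $Y_w$ be the number of honest tests with this property. Then $\EE\,Y_w\geq dN/64$, and always $Y_w\leq dN$. Hence $Y_w\geq dN/128$ with probability at least $1/128$. Averaging over $w$ shows that (c) holds with probability at least $1/256$.
\end{proof}

\noindent\emph{The matroids.} Fix tests as in Claim~\ref{cl:sample-two}. We enforce consistency by lines of an affine plane, as in~\cite{LST25}. View $\FF$ as the vector space $\FF_d^s$. An element of $E$ consists of a test $i\in[K]$, values $\zeta_1,\zeta_2,\zeta_3\in\FF$ for its three variables that satisfy it, and arbitrary \emph{places} $e_1,e_2,e_3\in\FF_d$. For every $j\in[3]$, $l\in[s]$, and $\mu\in\FF_d$, we take one partition matroid. Two elements lie in the same block of this matroid if their tests read the same variable of $X_j$ and they have the same value of $e_j+\mu\,\zeta_j[l]$.

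Consider two elements whose tests read a common variable. If they give it values that differ in coordinate $l$, then they share a block for some $\mu$. If they give it the same value and use different places, then they share no block of this variable. Thus the tests of a common independent set are all satisfied by one assignment. Conversely, a set of tests as in (c) gives a common independent set, since the tests that read a variable can use distinct places.

We apply Lemma~\ref{lem:hide} with $P=[K]$, the map $\varphi$ that sends an element to its test, the family $\cW'$ in place of $\cW$, and
\[
r=dN,\qquad b=\lceil N/\ell\rceil,\qquad r^+=dN/128,\qquad r^-=(4s+2)N.
\]
Condition (H1) follows from (b), as $6dN\eta\leq N/(6d\ell^2)\leq b^2/(6r)$. Condition (H2) follows from (c), where the set of tests has size at most $dN$. By (a), a set as in (H3) has at most $4sN+\ell b\leq r^-$ elements.

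We have used $3sd+1=\Oh(d)$ matroids, and $r^+/r^-=\Omega(d)$, with absolute constants in both bounds. For a given $k$, we can therefore choose a power of two $d=\Omega(k)$ for which at most $k$ matroids are used. The ground set has at most $K|\FF|^3d^3=m^{1+o(1)}$ elements. Since $b/r\geq1/(d\ell)$ and $|\cW'|\geq2^{m/2}/256$, the number of queries is $2^{\Omega(m)}$. For a given $n$, we can take $m=n^{1-o(1)}$, and the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that \MI{k} has no subexponential approximation scheme for any $k\geq3$. For large $k$, almost exponentially many queries remain necessary up to a ratio linear in $k$. The bounds carry over to $k$-matchoids and to matroid $k$-parity, which contain \MI{k} as a special case.

Three questions remain. Does the bound $(2-\delta)^n$ of Theorem~\ref{thm:four} hold for three matroids? Can the exponent $n^{1-o(1)}$ in Theorem~\ref{thm:linear} be made linear? The only loss comes from the size of the graph in Proposition~\ref{prop:MR}. Finally, is there a subexponential algorithm with ratio $(1/4-\eps)k$, or does the complexity become exponential as soon as the polynomial-time threshold of~\cite{HM26} is crossed?

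\end{document}
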